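\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Strip Length for Folding Any Grid Polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long the canonical strip of Benbernou, Demaine, Demaine, and Lubiw must be in order to fold into any closed surface made of $N$ squares of the cube grid. Length at most $4N/3-1$ suffices, with at most two layers anywhere, for surfaces of every genus. The previous bound was $2N$, and only for genus~$0$. The factor $4/3$ is optimal: infinitely many polyhedra of genus~$0$ need length at least $4N/3-2$, however many layers are allowed. For the zig-zag strip, we reduce the length from $4N$ to $2N$ in genus~$0$, and from $6N$ to an asymptotically optimal $4N$ for arbitrary grid surfaces.

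We also study milling tours of genus-$0$ grid polyhedra. We prove the conjecture that minimizing the number of turns is strongly NP-hard, and we improve the approximation factor for this problem from $8/3$ to $7/3$.
\end{abstract}

\section{Introduction}

A \emph{universal hinge pattern} is a fixed set of possible creases from which a piece of material can be folded into every shape in a large class. Such patterns are needed for self-folding devices, whose hinges are built before the target shape is known. Their efficiency is measured by the amount of material they use and by the number of layers they stack at one point.

Benbernou, Demaine, Demaine, and Lubiw~\cite{BDDL} gave two such patterns for surfaces made of unit squares of the cube grid. The \emph{canonical strip} is a row of unit squares, hinged between the squares and along parallel diagonals. The \emph{zig-zag strip} is a staircase of unit squares, hinged only between the squares. Their main result is that a grid polyhedron of genus~$0$ and area $N$ can be folded from a canonical strip of length $2N$ with two layers, and from a zig-zag strip of length $4N$ with four layers. Thus half of the material, or more, may be lost to overlap, and their bounds for polyhedra with handles are weaker still. We know of no later improvement, and of no lower bound on the leading constant other than the trivial one.

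\paragraph{Our results: strip length.}
We show in Section~\ref{sec:fold} that every grid polyhedron, of any genus, can be folded from a canonical strip of length at most $4N/3-1$ with at most two layers. The folding can be computed in linear time. We show in Section~\ref{sec:lower} that an infinite family of genus-$0$ polyhedra requires length at least $4N/3-2$. This lower bound places no limit on the number of layers, and it does not assume that the strip is aligned with the grid.

Table~\ref{tab} also lists our bounds for the zig-zag strip. They are asymptotically tight for general grid surfaces. For polyhedra they are not: in genus~$0$, we show only that the best constant lies between $13/12$ and~$2$. All of our results concern folded states, and we do not study continuous folding motions.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
Strip & Target & From \cite{BDDL} & New upper bound & New lower bound\\
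\hline
canonical & polyhedron, genus $0$ & $2N$ (2) & $4N/3-1$ (2) & $4N/3-2$\\
canonical & polyhedron, any genus & $4N$ (8) & $4N/3-1$ (2) & $4N/3-2$\\
zig-zag & polyhedron, genus $0$ & $4N$ (4) & $2N-2$ (3) & $13N/12-O(\sqrt N)$\\
zig-zag & polyhedron, any genus & $6N$ (12) & $8N/3$ (4) & $13N/12-O(\sqrt N)$\\
zig-zag & any grid surface & $6N$ (12) & $4N$ (4) & $4N-O(\sqrt N)$
\end{tabular}
\caption{Worst-case strip length, with the number of layers in parentheses. The lower bounds hold for infinitely many $N$.}
\label{tab}
\end{table}

Our canonical folding joins closed \emph{bands} of squares along a spanning tree, using the turn junction of~\cite{BDDL}. The difference lies in the choice of bands. That paper covers the surface with nearly as few bands as possible, whereas we take all bands in two of the three directions. One parity argument shows that these bands are connected in every genus, and a second shows that no folding does better in the worst case.

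\paragraph{Milling tours.}
The foldings of~\cite{BDDL} follow a tour of the squares that is a $2$-approximation in length and an $8/3$-approximation in turns. This extends work of Arkin et al.~\cite{ABD} on milling in the plane. It is conjectured in~\cite{BDDL} that minimizing turns on a grid polyhedron is strongly NP-hard. In Section~\ref{sec:mill} we prove this conjecture, and we give a polynomial-time $7/3$-approximation for turns alone. For the two objectives together, we obtain factors $2$ and $2+\varepsilon$ in quasipolynomial time. We also show that the length factor $2$ is unavoidable for tours whose number of turns is within a constant factor of optimal. This explains why a shorter strip calls for a different choice of bands.

\section{Universality}
\label{sec:univ}

In this section, we describe foldings by walks on directed grid edges, and we use this description to fold arbitrary grid surfaces.

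\paragraph{Surfaces.}
A \emph{grid surface} is a finite set of squares of the cube grid whose \emph{dual graph}, which joins squares that share an edge, is connected. We identify the set with its union and write $N$ for its area. It is a \emph{grid polyhedron} if each of its edges lies in exactly two of its squares. Unlike~\cite{BDDL}, we do not require a grid polyhedron to be a topological sphere. When it is one, we say that it has \emph{genus~$0$}.

We use the standard fact that a finite set of grid squares with an even number of squares at each edge is the boundary of a finite set of grid cubes. In particular, a grid polyhedron has an inside and an outside.

\paragraph{Strips.}
A strip of \emph{length} $L$ consists of $L$ unit squares, called \emph{cells}. Cell $i$ lies between two directed unit segments $r_{i-1}$ and $r_i$, called \emph{rungs}, and the rungs $r_1,\dots,r_{L-1}$ are hinges. In the canonical strip, $r_i$ goes from $(i,0)$ to $(i,1)$, and cell $i$ has a further hinge from $(i-1,0)$ to $(i,1)$. In the zig-zag strip, the rungs are the consecutive edges of a lattice path that goes alternately right and up, and there are no other hinges. The hinges divide a strip into \emph{panels}.

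A \emph{folding into} a grid surface $P$ is a continuous map from the strip onto $P$ that is an isometry on each panel, together with a noncrossing order of the layers. We count layers at generic points of~$P$.

\paragraph{Edge walks.}
Let $a,b,c,d$ be the corners of a square of $P$, in either cyclic order. We define two steps between directed edges in this square:
\[
\text{a \emph{slide} } (a,b)\to(d,c), \qquad\qquad \text{a \emph{pivot} } (a,b)\to(b,c).
\]
An \emph{edge walk} of length $L$ is a sequence $e_0,\dots,e_L$ of directed edges joined by such steps. Sending $r_i$ to $e_i$ defines a map of the canonical strip into $P$ that is an isometry on each panel. A slide lays its cell flat on the square. A pivot folds its cell along the diagonal hinge and puts two layers on the triangle $abc$.

If every step is a pivot, then sending $r_i$ to $e_i$ also defines a map of the zig-zag strip. In that map, each pivot puts one layer on the whole square.

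\paragraph{Stacking orders.}
To order the layers, we stack the cells on each square, keeping the two halves of a folded cell together. The cells with a rung on a given grid edge then have a cyclic order around that edge, and each hinge on the edge pairs two of them. The stacking is noncrossing if no two pairs interleave in any of these cyclic orders.

\begin{lemma}\label{lem:stack}
Every edge walk on a grid polyhedron has a noncrossing stacking order.
\end{lemma}
\begin{proof}
On each square, place later cells farther toward the outside. At any grid edge and for any $m$, the cells of index at most $m$ are the innermost ones on both incident squares, so they form an interval of the cyclic order. Two hinges on the edge pair cells $\{i,i+1\}$ and $\{j,j+1\}$ with $j>i+1$. The interval for $m=i+1$ contains the first pair and misses the second, so the pairs do not interleave.
\end{proof}

A general grid surface need not have an outside, so there we build the walk and the order together.

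\begin{prop}\label{prop:univ}
Every grid surface of area $N$ can be folded from a strip of either type of length $4N$, with four layers everywhere.
\end{prop}
\begin{proof}
We grow a closed edge walk, starting with four pivots around one square, stacked in order. While some square is unused, choose an unused square $g$ that shares an edge $e$ with a used one. The walk contains $e$, and $g$ occupies a gap in the cyclic order of cells at~$e$. Let $u$ be a cell next to this gap, and let $v$ be the cell paired with it at~$e$.

Between $u$ and $v$, insert four pivots around $g$, beginning and ending at~$e$. Let $u'$ and $v'$ be the new cells hinged to $u$ and $v$. Stack the four new cells consecutively from $u'$ to $v'$, with $u'$ on the side facing~$u$. The pair $\{v',v\}$ has the position of $\{u,v\}$ relative to every other old pair. Each of the other four new hinges pairs two cells that are consecutive in their cyclic order. Hence the stacking remains noncrossing.

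When all squares are used, cut the closed walk at any rung. For either strip, four pivots around a square cover it with four layers.
\end{proof}

\section{Two Families of Bands}
\label{sec:bands}

This section finds a connected family of bands that covers a grid polyhedron $P$ and has total length at most $4N/3$.

\subsection{Bands}

Consider the squares of $P$ that have sides parallel to the $x$-axis. Each has two such sides, and each such side lies in two squares of~$P$. Linking squares across these sides therefore arranges them in disjoint cycles, called \emph{$x$-bands}. We define $y$-bands and $z$-bands in the same way. These are the bands of~\cite{BDDL}. A square perpendicular to one axis lies in one band of each of the other two directions, and we say that these two bands \emph{overlap}.

An $x$-band projects to a cycle in the square grid of the $yz$-plane. Thus it has even length, and it contains at least two squares perpendicular to each of the $y$- and $z$-axes. The corresponding statements hold for the other bands.

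Call a square \emph{horizontal} if it is perpendicular to the $z$-axis, and let $N_z$ be the number of horizontal squares. We name the axes so that $N_z\le N/3$. The $x$- and $y$-bands together cover each horizontal square twice and each other square once, so their total length is $N+N_z$.

\subsection{Connectivity in Any Genus}

Let $\Gamma$ be the multigraph whose vertices are the $x$- and $y$-bands. It has one edge for each horizontal square, joining the two bands through that square.

\begin{lemma}\label{lem:conn}
For every grid polyhedron, $\Gamma$ is connected and is not a tree.
\end{lemma}
\begin{proof}
Take a component of $\Gamma$, and let $C$ be the set of squares in its bands. Every $x$- or $y$-band through a square of $C$ belongs to this component. Let $D$ be the set of grid edges that lie in an odd number of squares of~$C$.

If an edge of $P$ is parallel to the $x$- or $y$-axis, then its two squares lie in a common $x$- or $y$-band, so both or neither belong to~$C$. Hence all edges of $D$ are parallel to the $z$-axis. On the other hand, each grid vertex meets an even number of edges of $D$, because each square has zero or two sides at that vertex. If $D$ were nonempty, a highest endpoint of its edges would meet exactly one of them. Therefore $D$ is empty.

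It follows that $C$ is closed under adjacency in the dual graph. Thus $C=P$, and $\Gamma$ is connected. Every vertex of $\Gamma$ has degree at least two, so $\Gamma$ is not a tree.
\end{proof}

\section{Short Foldings of Grid Polyhedra}
\label{sec:fold}

In this section, we turn the bands into foldings. By Lemma~\ref{lem:stack}, it is enough to find an edge walk whose cells cover~$P$. Fix a spanning tree $T$ of~$\Gamma$. Order the bands so that each one after the first is joined by an edge of $T$ to exactly one earlier band.

\subsection{Canonical Strips}

\begin{theorem}\label{thm:canon}
Every grid polyhedron $P$ can be folded from a canonical strip of length $N+N_z-1$, with at most two layers anywhere. The folding can be computed from the dual graph in $O(N)$ time.
\end{theorem}
\begin{proof}
Start with the closed edge walk that slides once around the first band, and add the other bands in order. Suppose that the next band $B$ is attached in $T$ by the horizontal square~$g$. The current walk crosses $g$ along the other band through~$g$. This step is still a slide $(a,b)\to(d,c)$, because different edges of $T$ are different squares. The band $B$ passes through the sides $bc$ and~$ad$. Replace the slide by
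\[
(a,b)\to(b,c)\to\cdots\to(a,d)\to(d,c),
\]
where the first and last steps are pivots in $g$, and the middle steps slide through the other $|B|-1$ squares of~$B$. Slides preserve the direction vector $c-b=d-a$, so they do arrive at $(a,d)$. The walk grows by $|B|$ steps. The two pivots cover the complementary triangles $abc$ and $adc$, with two layers each.

The final closed walk has length $N+N_z$. It has one slide in each nonhorizontal square, two complementary pivots in each square of $T$, and two slides in each remaining horizontal square. So it covers $P$ with at most two layers. By Lemma~\ref{lem:conn}, some horizontal square is not in~$T$. Deleting one of its slides leaves an open walk of length $N+N_z-1$ that still covers~$P$. Finding the bands, the tree, and the walk takes linear time.
\end{proof}

\begin{corollary}\label{cor:canon}
Every grid polyhedron of area $N$, of any genus, can be folded from a canonical strip of length at most $4N/3-1$, with at most two layers anywhere.
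\end{corollary}

The same bound holds for the boundary of any face-connected polycube $Q$ with face-connected complement, even if some edges lie in four boundary squares. At such an edge, we link only squares that are faces of the same cube of~$Q$. Bands are then defined as before, and the proof of Lemma~\ref{lem:stack} applies to each linked pair separately. The proof of Lemma~\ref{lem:conn} again gives $D=\emptyset$, so $C$ bounds a nonempty finite set of cubes. Because $C$ is part of the boundary of $Q$, this set is a union of face-connected components of $Q$ and of its complement. Hence it equals $Q$, and $\Gamma$ is connected.

\subsection{Zig-Zag Strips}

For the zig-zag strip, the walk must consist of pivots.

\begin{theorem}
Every grid polyhedron can be folded from a zig-zag strip of length $2(N+N_z)\le 8N/3$, with at most four layers anywhere.
\end{theorem}
\begin{proof}
Two pivots $(a,b)\to(b,c)\to(c,d)$ cross a square and reverse the direction vector. Bands have even length, so each band carries a closed walk with two pivots per square. This walk uses three sides of each of its squares. The walks of two overlapping bands therefore share a grid edge. Reversing a walk of pivots, along with all of its edges, gives another walk of pivots. Hence we can add the $x$- and $y$-bands in order, reversing each new walk if necessary and inserting it at a shared directed edge. Horizontal squares receive four cells, and the other squares receive two.
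\end{proof}

In genus~$0$ we can do better. The dual graph of a genus-$0$ grid polyhedron has a Hamiltonian cycle, as shown by Bodini and Lefranc~\cite{BL}. We combine this with the observation of~\cite{BDDL} that a turn costs one or three cells according to a parity, and we average over the two parities.

\begin{theorem}
Every genus-$0$ grid polyhedron of area $N$ can be folded from a zig-zag strip of length at most $2N-2$, with at most three layers anywhere.
\end{theorem}
\begin{proof}
Let $g_1,\dots,g_N$ be a Hamiltonian path of the dual graph, and let $s_i$ be the common side of $g_i$ and $g_{i+1}$. Choose a direction for~$s_1$. For $i=2,\dots,N-1$, pivot around $g_i$ from $s_{i-1}$ until first reaching~$s_i$. This takes $c_i\in\{1,2,3\}$ steps and determines a direction for~$s_i$.

If we start with the opposite direction of $s_1$, then by induction we go around each $g_i$ the other way, take $4-c_i$ steps, and reach $s_i$ with the opposite direction. The lengths of the two walks sum to $4(N-2)$. Take the shorter one, and add one pivot in $g_1$ at its start and one in $g_N$ at its end.
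\end{proof}

\section{Lower Bounds on Strip Length}
\label{sec:lower}

We now show that the factor $4/3$ cannot be improved. The example is a polyhedron whose surface splits into triples of squares, each surrounding a convex corner.

\subsection{Staircase Octahedra}

For $k\ge2$, take the cubes $[i,i+1]\times[j,j+1]\times[l,l+1]$ with integers $i,j,l\ge0$ and $i+j+l\le k$, together with their reflections into all eight octants. Let $O_k$ be the boundary of their union. The union is also a finite union of boxes centered at the origin, so radial projection is a homeomorphism from $O_k$ to a sphere. Thus $O_k$ is a grid polyhedron of genus~$0$.

In the positive octant, the squares of $O_k$ are exactly the three outward faces of each cube with $i+j+l=k$. We call these three faces a \emph{cap}, and we call their common corner $(i+1,j+1,l+1)$ its \emph{apex}. The caps of all eight octants partition the $N=12(k+1)(k+2)$ squares of~$O_k$.

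Call a panel of a folding \emph{aligned} if its image is a grid square (for the zig-zag strip) or half of a grid square (for the canonical strip).

\begin{lemma}\label{lem:align}
If one panel of a folding into a grid surface is aligned, then all panels are aligned, and the map is given by an edge walk. This is the case for every folding of either strip into~$O_k$.
\end{lemma}
\begin{proof}
The image of each panel lies in a grid plane. Consider a panel hinged to an aligned one. If the hinge is a rung, then it maps to a grid edge, and the panel has a right angle at one of its ends. So the panel is aligned. If the hinge is a diagonal, then it maps to a diagonal of a grid square. Only one grid plane contains that diagonal, so the panel maps to one of the two halves of the same square. By induction all panels are aligned, and each cell performs a slide or a pivot.

In $O_k$, let $g$ be the top face of the cube with $(i,j,l)=(1,1,k-2)$. None of the four coplanar grid squares sharing a side with $g$ belongs to~$O_k$. Some panel covers an open part of $g$. By convexity, its image is contained in $g$, since otherwise it would enter one of those four squares. The panel has diameter $\sqrt2$, so it contains a diagonal of $g$ and is aligned.
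\end{proof}

\subsection{Canonical Strips}

\begin{theorem}\label{thm:lower}
Every canonical strip that folds into $O_k$ has length at least $4N/3-2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:align}, each cell lies in a single square. Every cap therefore receives at least three cells. Suppose that a cap receives exactly three, none of which is the first or last cell of the strip. Each of these cells covers a whole square by itself, so it is unfolded and its rungs lie on opposite sides of the square. Exactly one of its two rungs therefore contains the apex.

This rung lies on an edge whose two squares both belong to the cap. So the cell on the other side of the rung is another of the three cells, and the rung is also that cell's unique rung at the apex. These rungs thus divide the three cells into pairs, which is impossible. Hence all but at most two of the $N/3$ caps receive at least four cells.
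\end{proof}

\begin{corollary}
The least constant $c$ such that every grid polyhedron of area $N$ can be folded from a canonical strip of length at most $cN+o(N)$ is $c=4/3$. It is the same for genus~$0$ as for arbitrary genus, and the same for two layers as for any larger number.
\end{corollary}

One layer does not suffice for $O_k$, because $4N/3-2>N$. The proof of Theorem~\ref{thm:lower} does not use the directions of the diagonals, so the bound holds for every straight strip with one diagonal hinge per cell.

\subsection{Zig-Zag Strips}

\begin{prop}
Every zig-zag strip that folds into $O_k$ has length at least $13N/12-O(\sqrt N)$.
\end{prop}
\begin{proof}
Call a square \emph{central} if it is at distance at least $20$ from each coordinate plane. All but $O(k)$ squares are central. Suppose that $13$ consecutive cells lie in distinct squares, one of them central. They then lie in one open octant, say the positive one. By Lemma~\ref{lem:align}, their rungs form a walk $e_0,\dots,e_{13}$ of pivots.

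Adjacent squares in this octant are perpendicular, so the axes of the $e_i$ run through all three directions with period~$3$. The corners of each square have coordinate sums $k+1,k+2,k+3,k+2$ in cyclic order, so the signs of the $e_i$ repeat the pattern $+,+,-,-$ with period~$4$. Twelve consecutive direction vectors therefore sum to zero, giving $e_{12}=e_0$ and $e_{13}=e_1$. The first and last cells then lie in the same square, a contradiction.

Thus any $13$ consecutive cells cover at most $12$ central squares, and the length $L$ satisfies $12\lceil L/13\rceil\ge N-O(k)$.
\end{proof}

For surfaces with boundary, Proposition~\ref{prop:univ} is best possible for the zig-zag strip in both measures.

\begin{prop}
There are arbitrarily large grid surfaces for which every folding of a zig-zag strip has length at least $4N-O(\sqrt N)$ and has at least four layers somewhere.
\end{prop}
\begin{proof}
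Take a planar comb: a row of $2k-1$ squares, with $k\ge3$ teeth of $k$ squares each attached to alternate squares of the row. Its area is $N=k^2+2k-1$. A panel that covers a convex corner of the comb is aligned, so by Lemma~\ref{lem:align} the folding is a walk of pivots. At least $k-2$ teeth contain neither end cell. In each of them, every square except the tip is crossed at least twice between opposite sides, and each crossing takes at least two pivots. So at least $(k-2)(k-1)$ squares receive four or more cells.
\end{proof}

\section{Milling with Few Turns}
\label{sec:mill}

Throughout this section, $P$ has genus~$0$. A \emph{milling tour} is a closed walk in the dual graph that visits every square. It \emph{turns} whenever it leaves a square by a side that is not opposite to the side of entry. (Our results are unchanged if a U-turn counts twice.) Let $\OPT$ be the minimum number of turns. The minimum length is $N$, by~\cite{BL}.

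\subsection{Tour Covers}

Let $G_P$ be the graph on all bands in which overlapping bands are adjacent. It is tripartite, and its vertex covers are exactly the sets of bands that cover~$P$. We use the following result from Section~3 of~\cite{BDDL}.

\begin{lemma}[\cite{BDDL}]\label{lem:bddl}
Every vertex cover $S$ of $G_P$ induces a connected subgraph. From $S$ one can compute in polynomial time a milling tour of length at most $2N$ with $2(|S|-1)$ turns.
\end{lemma}

Following Arkin, Halld\'orsson, and Hassin~\cite{AHH}, a \emph{tour cover} of a graph is a closed walk whose vertices form a vertex cover. No single band covers $P$, so a tour cover of $G_P$ visits at least two vertices.

\begin{lemma}\label{lem:tc}
The minimum length of a tour cover of $G_P$ is $\OPT$. A tour cover of length $t$ can be converted in polynomial time into a milling tour with $t$ turns.
\end{lemma}
\begin{proof}
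The $t$ turns of a milling tour cut it into $t$ straight \emph{runs}, each along one band. These bands cover $P$, and consecutive ones overlap or coincide. They give a tour cover of length at most~$t$.

Conversely, given a tour cover $B_1,\dots,B_t$, choose squares $g_i\in B_i\cap B_{i+1}$, with indices modulo~$t$. For each $i$, go from $g_{i-1}$ once around $B_i$, continue to $g_i$, and turn onto~$B_{i+1}$.
\end{proof}

\subsection{Hardness}

\begin{theorem}
Minimizing the number of turns in a milling tour of a genus-$0$ grid polyhedron is strongly NP-hard, even for polyhedra of height~$2$.
\end{theorem}
\begin{proof}
We reduce from vertex cover. Let $H$ be a graph with vertices $v_1,\dots,v_n$ and edges $e_1,\dots,e_m$, where $m\ge1$, and let $1\le k\le n$. Put
\[
w=2m+2,\qquad a=wk+m+1,\qquad b=1+\max\{2a,\;n(w+1)\}.
\]
Define intervals $X_i=[3i-2,3i]$ and $Y_j=[j(w+1)-w,\,j(w+1)]$. On the box $[0,a]\times[0,b]\times[0,1]$, place the block $X_i\times Y_j\times[1,2]$ whenever $v_j$ is an end of~$e_i$. The blocks are pairwise disjoint and avoid the rim of the box. So the boundary $P$ has genus~$0$, and its area is polynomial in the size of~$H$.

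There are $a$ bands of direction $x$ and $b$ of direction $y$, and every $x$-band overlaps every $y$-band. One $z$-band $R$ goes around the box and overlaps all of them. The other $z$-bands $Z_{ij}$ go around the blocks. The band $Z_{ij}$ overlaps just the two $x$-bands over $X_i$ and the $w$ bands of direction $y$ over~$Y_j$. By Lemma~\ref{lem:tc}, it suffices to show that $G_P$ has a tour cover of length at most $2a$ if and only if $H$ has a vertex cover of size at most~$k$.

First let $U$ be a vertex cover of $H$, enlarged to have size exactly~$k$. For each $e_i$, choose an end $v_{j(i)}$ such that the other end is in~$U$. List the $x$-bands cyclically from left to right, leaving $a$ gaps. Put $Z_{i,j(i)}$ in the gap between the two bands over~$X_i$. Fill the other $wk+1$ gaps with $R$ and the $y$-bands over the intervals $Y_j$ with $v_j\in U$. This is a closed walk of length~$2a$. An edge of $G_P$ that meets neither $R$ nor an $x$-band joins some $Z_{ij}$ to a $y$-band over~$Y_j$. It is covered because $j=j(i)$ or $v_j\in U$.

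Conversely, let $W$ be a tour cover of length at most~$2a$. Since $b>2a$, it misses some $y$-band, so it visits every $x$-band. The $x$-bands are pairwise nonadjacent. Hence $W$ has length $2a$ and visits each $x$-band exactly once, in alternate positions. Any $Z_{ij}$ on $W$ must lie between the two $x$-bands over $X_i$, and there is at most one such position because $a\ge3$. So each $e_i$ has an end $v_j$ for which $W$ misses $Z_{ij}$, and $W$ then visits every $y$-band over~$Y_j$. The set $U$ of these ends is a vertex cover of~$H$. It satisfies $w|U|\le a<w(k+1)$, so $|U|\le k$.
\end{proof}

\subsection{Approximating Turns}

We use the linear programming approach to tour cover of K\"onemann et al.~\cite{KKPS}, which gives factor $3$ in general graphs. We round with thresholds that depend on the three vertex classes, in the spirit of Hochbaum~\cite{Hoc}, and we correct parities as in Wolsey's analysis~\cite{Wol} of the Christofides algorithm.

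Write $\delta(U)$ for the set of edges with exactly one end in~$U$. For a vertex set $A$ of even size, an \emph{$A$-join} is an edge set whose odd-degree vertices are exactly those of~$A$. Edmonds and Johnson~\cite{EJ} proved that a smallest $A$-join in a connected graph can be found in polynomial time. They also proved that its size is at most $h(E)$ for every nonnegative edge weighting $h$ such that $h(\delta(U))\ge1$ whenever $|U\cap A|$ is odd.

\begin{theorem}
A milling tour with at most $\frac73\OPT$ turns can be found in time polynomial in~$N$.
\end{theorem}
\begin{proof}
Let $G_P=(V,E)$. Minimize $f(E)$ over nonnegative edge weightings $f$, writing $p_v=\frac12f(\delta(v))$, subject to
\[
p_u+p_v\ge1\ \text{ for all } uv\in E,\qquad
f(\delta(U))\ge2\ \text{ whenever both $U$ and $V\setminus U$ contain an edge.}
\]
The cut constraints can be separated by one minimum-cut computation for each pair of disjoint edges, so the program can be solved in polynomial time. The edge multiplicities of a tour cover are feasible. Thus an optimal solution has $\sum_v p_v=f(E)\le\OPT$.

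Choose one of the three classes of bands uniformly at random, and independently choose $\theta$ uniformly in $[\frac14,\frac12]$. Let $S$ contain the vertices of the chosen class with $p_v\ge1-\theta$, and the vertices of the other classes with $p_v\ge\theta$. An edge $uv$ missed by $S$ would have $p_u+p_v<1$, so $S$ is a vertex cover. By Lemma~\ref{lem:bddl}, the subgraph induced by $S$ has a spanning tree~$F$. Let $A\subseteq S$ be the set of its odd-degree vertices, and let $J$ be a smallest $A$-join in~$G_P$. An Euler circuit of the component of the multigraph $F+J$ containing $S$ is a tour cover.

Form $h$ from $f$ by adding, for each $v\in S$, weight $\max\{0,1-2p_v\}$ to one edge at~$v$. Suppose that $|U\cap A|$ is odd. If both sides of the cut contain an edge, then $h(\delta(U))\ge2$. Otherwise one side is independent. That side contains some $v\in A$, and $h(\delta(U))\ge h(\delta(v))\ge1$. Hence $|J|\le h(E)$, and
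\begin{equation}\label{eq:cost}
|F|+|J|\le f(E)+\sum_{v\in S}\max\{1,\,2-2p_v\}.
\end{equation}
A vertex with $p_v=p$ makes the following expected contribution to the sum:
\[
\begin{cases}
0 & \text{if } p\le\frac14,\\[2pt]
\frac23(4p-1)(2-2p)=\frac43\bigl(p-(2p-1)^2\bigr) & \text{if } \frac14\le p\le\frac12,\\[2pt]
\frac23+\frac13(4p-2)=\frac43p & \text{if } \frac12\le p\le\frac34,\\[2pt]
1 & \text{if } p\ge\frac34.
\end{cases}
\]
In each case this is at most $\frac43p$. So the right side of~\eqref{eq:cost} has expectation at most $\frac73f(E)$. Only $O(|V|)$ different sets $S$ can arise. We try them all, keep the shortest tour cover, and apply Lemma~\ref{lem:tc}.
\end{proof}

\subsection{Length and Turns Together}

The tour just constructed may be longer than $2N$. To keep that length bound, we can instead improve the vertex cover in Lemma~\ref{lem:bddl}. Two known algorithms do this in quasipolynomial time.

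\begin{prop}
For $0<\varepsilon<1$, a milling tour of length at most $2N$ with at most $(2+\varepsilon)\OPT$ turns can be found in time $2^{\mathrm{poly}(\log N,1/\varepsilon)}$.
\end{prop}
\begin{proof}
Draw the planar dual graph with straight edges on a grid of polynomial size. For each band, take its cycle with one edge omitted, and thicken this path slightly into a simple polygon. Two of these polygons intersect exactly when their bands overlap. Adamaszek, Har-Peled, and Wiese~\cite{AHW} compute a $(1-\varepsilon/2)$-approximate maximum independent set among $m$ simple polygons of total complexity $n$ in time $2^{\mathrm{poly}(\log m,1/\varepsilon)}n^{O(1)}$. Their algorithm therefore applies to every induced subgraph of~$G_P$.

Let $\tau$ denote the minimum size of a vertex cover. The polynomial-time algorithm of Nemhauser and Trotter~\cite{NT} finds a vertex set $V_1$ and an induced subgraph $G'$ of $G_P-V_1$ with three properties: adding $V_1$ to any vertex cover of $G'$ gives a vertex cover of $G_P$; $\tau(G_P)=|V_1|+\tau(G')$; and $\tau(G')\ge|V(G')|/2$. By the last property, a maximum independent set of $G'$ has size at most $\tau(G')$. So the complement of an approximate one has size at most $(1+\varepsilon/2)\tau(G')$. Adding $V_1$ gives a vertex cover of size at most $(1+\varepsilon/2)\tau(G_P)\le(1+\varepsilon/2)\OPT$. Now apply Lemma~\ref{lem:bddl}.
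\end{proof}

Finally, no algorithm can improve the length factor $2$, whatever its running time.

\begin{prop}
There is a family of genus-$0$ grid polyhedra with $N\to\infty$ such that, for every constant $K$, each milling tour with at most $K\cdot\OPT$ turns has length at least $(2-o(1))N$.
\end{prop}
\begin{proof}
Let $d\ge5$ be odd, and let $n=d^2$. Start with the box $[0,n]^2\times[0,1]$. For all integers $d\le i,j<n-d$ with $i+2j\equiv0\pmod d$, attach one unit cube above and one below the box at $[i,i+1]\times[j,j+1]$. Call these cubes \emph{studs}. There are $s=2(n-2d)^2/d$ studs, and no two touch. The boundary has genus~$0$ and area $N=2n^2+4n+4s=(2+o(1))d^4$. The $x$- and $y$-bands cover the surface and induce $K_{n,n}$ in $G_P$, so $\OPT\le2n$.

Consider a tour of length $L$ with $t\le2Kn$ turns, and hence $t$ runs. The four sides of a stud form a $z$-band, and at least $s-t$ of these bands carry no run. Each of the corresponding studs must be met by a run along an $x$-band and by a run along a $y$-band. Along such a band, distinct studs are at least $d$ steps apart, so a run of $\ell$ steps meets at most $\ell/d+1$ studs. Therefore $2(s-t)\le L/d+t$, which gives
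\[
L\ge d(2s-3t)=4d^4-O(d^3)=(2-o(1))N. \qedhere
\]
\end{proof}

\end{document}
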